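\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Closed Lorentzian gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed, geodesically complete, non-Einstein Lorentzian gradient Ricci solitons: steady ones in every dimension $n\geq 4$, and shrinking ones with full holonomy in every dimension $n\geq 5$. Thus the Hamilton--Ivey theorem fails in Lorentzian signature. We also show that its expanding part remains true when the potential function is rectifiable.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{gradient Ricci soliton} is a triple $(M,g,f)$, where $(M,g)$ is a connected pseudo-Riemannian manifold and the smooth \emph{potential function} $f$ satisfies
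\begin{equation}\label{soliton}
\Hess f+Ric=\lambda g
\end{equation}
for a constant $\lambda$. One speaks of \emph{shrinking}, \emph{steady} and \emph{expanding} solitons according to whether $\lambda$ is positive, zero or negative. The soliton is \emph{non-trivial} if $g$ is not Einstein. When $M$ is closed (compact, without boundary), this just means that $f$ is not constant. Lorentzian metrics will have signature $(+\cdots+-)$, and $\tau$ will denote the scalar curvature.

Ricci solitons are the self-similar solutions of the Ricci flow, and on closed Riemannian manifolds they are severely restricted. By a theorem of Hamilton and Ivey \cite{Ham,Ivey}, a closed steady or expanding gradient soliton is Einstein. Non-trivial closed shrinking solitons exist, beginning with the four-dimensional example of Koiso and Cao, but their fundamental group is finite \cite{FG}. The survey \cite{Cao} contains a proof of the Hamilton--Ivey theorem and an account of the classical examples.

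That proof relies on the ellipticity of the Laplacian, and it is natural to ask what happens on closed Lorentzian manifolds. If $\nabla f$ is replaced by an arbitrary vector field, non-Einstein examples are known. The left-invariant steady and expanding solitons of Brozos-V\'azquez, Calvaruso, Garc\'{\i}a-R\'{\i}o and Gavino-Fern\'andez \cite{BCGG} on $E(1,1)$ and $SL(2,\mathbb R)$ descend to compact quotients. Further closed non-gradient examples are given in \cite{JN}, and on nilmanifolds and solvmanifolds in \cite{GRV}. Local homogeneity, however, is of no help for \eqref{soliton}. The tensor $\lambda g-Ric$ is negative semidefinite at a maximum of $f$ and positive semidefinite at a minimum, so it vanishes if $(M,g)$ is closed and locally homogeneous. In the non-compact case, every simply connected plane wave is a steady gradient soliton \cite{BGG}, but the potential need not descend to a quotient.

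One can obtain a closed shrinking example in dimension twelve as the product of the Koiso--Cao soliton and Coquereaux's Lorentzian Einstein metric on $SU(3)$ \cite{Coq}. Apart from such products, whose potential lives on a Riemannian factor, we know of no earlier non-trivial closed Lorentzian gradient Ricci soliton. The purpose of this paper is to show that they exist in abundance. Steady solitons are constructed in Section~\ref{s:walker} and shrinking ones in Section~\ref{s:bundles}. Writing $\mathcal H^3$ for the compact Heisenberg nilmanifold, the outcome is the following.

\begin{theorem}\label{th:1}
Non-trivial closed Lorentzian gradient Ricci solitons exist in all dimensions $n\geq 4$. More precisely:
\begin{enumerate}
\item[i)] If $n\geq 4$, every non-constant smooth function on $S^1$ is the potential of a steady Lorentzian gradient Ricci soliton on $S^1\times\mathcal H^3\times T^{n-4}$.
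\item[ii)] If $n\geq 5$, there is a closed $(n-1)$-manifold $N$ such that $S^1\times N$ carries infinitely many pairwise non-homothetic shrinking Lorentzian gradient Ricci solitons with non-constant scalar curvature and restricted holonomy group $SO_0(n-1,1)$.
\end{enumerate}
All these metrics are geodesically complete.
\end{theorem}

In case i) the Ricci operator $\hat{Ric}$ is two-step nilpotent, and in case ii) it has a pair of non-real eigenvalues on a dense open set. The holonomy statement shows that the shrinking solitons are not products, even locally.

Adapting the terminology of \cite{PW}, we call a gradient soliton \emph{rectifiable} if
\[
d\,g(\nabla f,\nabla f)\wedge df=0 .
\]
This class contains the examples of Theorem~\ref{th:1}, the solitons of constant scalar curvature and the closed solitons of cohomogeneity one. Within it, exactly one half of the Hamilton--Ivey theorem survives, as we prove in Section~\ref{s:rect}.

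\begin{theorem}\label{th:2}
Let $n\geq 5$ and $\lambda\in\mathbb R$. A non-trivial closed rectifiable Lorentzian gradient Ricci soliton of dimension $n$ with constant $\lambda$ exists if and only if $\lambda\geq 0$. The condition $\lambda\geq0$ is necessary in every dimension.
\end{theorem}

We do not decide whether there are non-trivial closed examples in dimension three, shrinking ones in dimension four, or expanding ones which are not rectifiable.

Both constructions make use of the matrices
\begin{equation}\label{gamma}
\gamma_\varphi=\begin{pmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{pmatrix},
\qquad
\gamma_\varphi^2=\mathrm{Id},\qquad
\gamma_\varphi\,\partial_\varphi\gamma_\varphi=-(\partial_\varphi\gamma_\varphi)\gamma_\varphi=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
They form a loop of flat Lorentzian metrics on the plane, all with the same area form, whose light cones rotate with $\varphi$.

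\section{Walker metrics on nilmanifolds}\label{s:walker}

For Walker metrics with nilpotent Ricci operator the soliton equation reduces to linear ordinary differential equations \cite{BCGG}, and for plane waves it reduces to a single one \cite{BGG}. Our task is to find plane waves on a closed manifold for which this equation has a periodic solution. We place them on a circle bundle with null fibres, as is done in \cite{Laerz,Sch} to obtain compact manifolds with special holonomy and compact Ricci-flat manifolds.

Let $n\geq4$. On $\mathbb R^n$, with coordinates $(u,z,x_1,\dots,x_{n-2})$, put $\theta=dz+x_1dx_2$. The forms $du$, $\theta$, $dx_i$ are invariant under the group generated by
\[
u\mapsto u+2\pi,\quad z\mapsto z+1,\quad (x_1,z)\mapsto(x_1+1,z-x_2),\quad x_i\mapsto x_i+1\ \ (i\geq2),
\]
and the quotient is $M=S^1\times\mathcal H^3\times T^{n-4}$. Given $q>0$ and a smooth $2\pi$-periodic curve $h(u)$ of positive definite symmetric matrices, consider the Lorentzian metric
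\begin{equation}\label{walker}
g=q\,(du\otimes\theta+\theta\otimes du)+\sum_{i,j}h_{ij}(u)\,dx_i\otimes dx_j
\end{equation}
on $M$. Let $\{U,V,X_i\}$ be the frame dual to $\{du,q\theta,dx_i\}$. Its brackets are $[X_i,X_j]=-F_{ij}V$, where $F_{12}=-F_{21}=q$ and the other entries of $F$ are zero; all remaining brackets vanish. By the Koszul formula, the only possibly non-zero covariant derivatives are
\begin{equation}\label{LC}
\nabla_{X_i}X_j=-\tfrac12(h'_{ij}+F_{ij})V,\qquad
\nabla_{X_i}U=\nabla_UX_i=BX_i,
\end{equation}
where $B$ is the endomorphism of $\operatorname{span}\{X_i\}$ with matrix $\frac12h^{-1}(h'-F)$. In particular $V=\nabla u$ is a parallel null vector field. With the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, one gets
\[
R(V,\cdot)=0,\qquad R(X_i,X_j)=0,\qquad R(X_i,U)U=-(B'+B^2)X_i .
\]
Hence $Ric=\rho\,du\otimes du$, where $\rho=-\tr(B'+B^2)$, that is,
\begin{equation}\label{rho}
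\rho=\tfrac12q^2\big(h^{11}h^{22}-(h^{12})^2\big)-\tfrac12\big(\tr h^{-1}h'\big)'-\tfrac14\tr\big((h^{-1}h')^2\big).
\end{equation}
Here $h^{ij}$ are the entries of $h^{-1}$. Since $du$ is parallel, a function $f(u)$ has Hessian $f''du\otimes du$, and \eqref{soliton} with $\lambda=0$ becomes
\begin{equation}\label{steady}
f''=-\rho .
\end{equation}

Equation \eqref{steady} has a periodic solution precisely when $\rho$ has mean value zero. The first term in \eqref{rho} is positive, the second has mean value zero, and the third has negative mean value unless $h$ is constant. So every non-constant loop $h$ gives a steady gradient soliton for exactly one value of $q>0$.

The potential can also be prescribed. Let $f$ be smooth and $2\pi$-periodic, and take $q$ so large that $q^2+2f''>0$. Define $r>0$ and $\varphi(u)$ by
\[
\sinh r=\frac1{2\pi}\int_0^{2\pi}\sqrt{q^2+2f''}\,du,\qquad
\varphi'=\frac{\sqrt{q^2+2f''}}{\sinh r},\qquad\varphi(0)=0 .
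\]
Then $\varphi(u+2\pi)=\varphi(u)+2\pi$, so that
\[
h=\big(\cosh r\,\mathrm{Id}_2+\sinh r\,\gamma_{\varphi(u)}\big)\oplus\mathrm{Id}_{n-4}
\]
is periodic and positive definite. Its first block has determinant one and inverse $\cosh r\,\mathrm{Id}_2-\sinh r\,\gamma_\varphi$. Using \eqref{gamma} we find $\tr h^{-1}h'=0$ and $\tr((h^{-1}h')^2)=2(\varphi')^2\sinh^2r$. Therefore
\[
\rho=\tfrac12\big(q^2-(\varphi')^2\sinh^2r\big)=-f'',
\]
as required. If $f$ is not constant, then $\rho$ does not vanish identically.

It remains to check completeness. Write the velocity of a geodesic as $aU+bV+\sum y_iX_i$. By \eqref{LC}, the geodesic equations are
\[
\dot a=0,\qquad \dot y=-2aBy,\qquad \dot b=\tfrac12h'(y,y).
\]
As $B$ and $h'$ are bounded, the velocity stays in a compact subset of $TM$ on bounded parameter intervals, and so the geodesic is defined on $\mathbb R$. We have thus established the next result, which contains Theorem~\ref{th:1}--i).

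\begin{theorem}\label{th:steady}
The metrics \eqref{walker} are geodesically complete. For each non-constant loop $h$ there is a unique $q>0$ for which \eqref{walker} is a steady gradient Ricci soliton with potential depending only on $u$. Every non-constant smooth function on $S^1$ is the potential of a non-trivial soliton of this kind.
\end{theorem}

\begin{remark}\rm
Formula \eqref{rho} holds whenever $h$ is non-degenerate. For $n=4$ and $h=\gamma_{\varphi(u)}$, with $\varphi(u+2\pi)=\varphi(u)+2\pi$, it gives $\rho=\frac12((\varphi')^2-q^2)$. If $\varphi'$ is not constant and $q^2$ is the mean value of $(\varphi')^2$, we obtain a non-trivial closed steady gradient soliton of signature $(++--)$. Taking products with flat tori and replacing $g$ by $-g$, we see that the Hamilton--Ivey theorem fails in \emph{every} indefinite signature in dimension at least four.
\end{remark}

\section{Bundles over a Lorentzian torus}\label{s:bundles}

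The shrinking solitons are built in two steps. First we describe closed Lorentzian Einstein manifolds $N$ which fibre over a flat Lorentzian torus, and whose Einstein equations depend on the metric of the torus only through its area form. Then we let the light cones of the torus rotate along an additional circle.

In both steps we use the standard Gauss, Codazzi and Riccati equations. If $G_t$ is a curve of metrics of any signature and $L=\frac12G_t^{-1}\partial_tG_t$, the Ricci tensor of $dt^2+G_t$ is given by
\begin{equation}\label{GC}
\left\{
\begin{array}{l}
Ric(\partial_t,\partial_t)=-\tr\partial_tL-\tr L^2,\\
\noalign{\smallskip}
Ric(\partial_t,Z)=(\dv L)(Z)-Z(\tr L),\\
\noalign{\smallskip}
Ric(Y,Z)=Ric^{G_t}(Y,Z)-G_t\big((\partial_tL+(\tr L)L)Y,Z\big),
\end{array}
\right.
\end{equation}
for $Y,Z$ tangent to the slices. The divergence of an operator $L$ which is self-adjoint for a metric $G$ can be computed from
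\begin{equation}\label{div}
(\dv L)(Z)=\dv(LZ)-\tfrac12\tr\big(L\,G^{-1}\mathcal L_ZG\big).
\end{equation}

\subsection{Einstein metrics}\label{ss:einstein}

The metrics of this subsection are auxiliary. They are Lorentzian versions of the Einstein metrics on circle bundles of Wang and Ziller \cite{WZ}, and of those on $S^2$-bundles of Page \cite{Page}, B\'erard-Bergery (see \cite[Chapter~9]{Besse}) and Wang and Wang \cite{WW}. The four-dimensional one is locally the ultracold limit of the Kerr--de Sitter metric \cite{BM}. Since the change of signature affects both the equations and the boundary conditions, we give the details.

Let $T^2=\mathbb R^2/(a\mathbb Z)^2$ have coordinates $(x,y)$ and the flat metric $\gamma_\varphi$, with $\varphi$ constant. Let $g_{FS}$ be the Fubini--Study metric of $\mathbb{CP}^k$ with Einstein constant $p_1>0$, and let $\omega$ be its K\"ahler form, so that $\int_{\mathbb{CP}^1}\omega=2\pi(k+1)/p_1$. We allow $k=0$, in which case this factor is omitted. Suppose that the positive numbers $q_0$, $q_1$, $\ell$ satisfy
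\begin{equation}\label{flux}
q_0a^2=\ell,\qquad\text{and}\qquad \frac{2\pi(k+1)q_1}{p_1}=\ell\quad\text{if }k\geq1 .
\end{equation}
Then there is a principal $\mathbb R/\ell\mathbb Z$-bundle $P\to T^2\times\mathbb{CP}^k$ with a connection form $\theta$ such that
\[
d\theta=q_0\,dx\wedge dy+q_1\omega .
\]
The first condition in \eqref{flux} will always be met by the choice of $a$. Let $\xi$ be the vertical field with $\theta(\xi)=1$, let $X_1,X_2$ be the horizontal lifts of $\partial_x,\partial_y$, and let $H=\operatorname{span}\{X_1,X_2\}$. Put
\[
n_0=1,\quad n_1=k,\quad p_0=0,\quad \sigma_0=-q_0^2,\quad\sigma_1=q_1^2 .
\]

For positive constants $\alpha,\beta_0,\beta_1$, consider the Lorentzian metric
\begin{equation}\label{GP}
G=\alpha\,\theta^2+\beta_0\gamma_\varphi+\beta_1g_{FS}
\end{equation}
on $P$. The form $d\theta$ is parallel on the base. Hence O'Neill's formulas for a circle bundle with geodesic fibres \cite[Chapter~9]{Besse} show that the Ricci operator is a multiple of the identity on each of $\mathbb R\xi$, $H$ and the horizontal lift of $T\mathbb{CP}^k$, with respective eigenvalues
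\begin{equation}\label{KK}
r_\xi=\sum_{i=0,1}\frac{n_i\sigma_i\alpha}{2\beta_i^2},\qquad
r_i=\frac{p_i}{\beta_i}-\frac{\sigma_i\alpha}{2\beta_i^2}\quad(i=0,1).
\end{equation}
The signature enters only through the sign of $\sigma_0$: the area form $\Omega=dx\wedge dy$ satisfies $\langle\iota_X\Omega,\iota_Y\Omega\rangle=-\gamma_\varphi(X,Y)$. Note that \eqref{KK} does not involve $\varphi$.

If $Z$ is the horizontal lift of a constant vector field on $T^2$ or of a Killing field on $\mathbb{CP}^k$, then
\begin{equation}\label{lie}
\mathcal L_ZG=\alpha\,(\theta\otimes\iota_Zd\theta+\iota_Zd\theta\otimes\theta).
\end{equation}
Thus $\dv Z=0$, and the trace in \eqref{div} vanishes for every self-adjoint $L$ having $\xi$ as an eigenvector. These fields $Z$, together with the Killing field $\xi$, span $TP$.

\subsubsection{\underline{\emph{Odd dimensions}}}

Let $k\geq1$ and choose
\[
\alpha=\beta_0=\beta_1=1,\qquad q_0^2=2,\qquad q_1^2=\frac4k,\qquad p_1=1+\frac2k ,
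\]
with $\ell$ and $a$ determined by \eqref{flux}. All eigenvalues \eqref{KK} equal $1$. So \emph{the closed manifold $N=P$, of dimension $2k+3$, carries Lorentzian metrics $G_\varphi$ with $Ric=G_\varphi$}.

\subsubsection{\underline{\emph{Even dimensions}}}

Let $k\geq0$, let $\alpha,\beta_0,\beta_1$ now be positive functions of $s\in(-s_0,s_0)$, and consider
\begin{equation}\label{GN}
G_\varphi=\frac{ds^2}{\alpha}+\alpha\,\theta^2+\beta_0\gamma_\varphi+\beta_1g_{FS}
\end{equation}
on $(-s_0,s_0)\times P$. We apply \eqref{GC} with $dt=ds/\sqrt\alpha$. The mixed terms vanish by \eqref{div} and \eqref{lie}. With $v=\beta_0\beta_1^k$, the eigenvalues of the Ricci operator on $\partial_s$, on $\xi$ and on the two horizontal distributions are
\[
\begin{array}{l}
\displaystyle R_s=-\frac{(v\alpha')'}{2v}-\alpha\sum_i n_i\Big(\frac{\beta_i''}{\beta_i}-\frac{(\beta_i')^2}{2\beta_i^2}\Big),\\
\noalign{\medskip}
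\displaystyle R_\xi=-\frac{(v\alpha')'}{2v}+r_\xi,\qquad
R_i=-\frac1{2v}\Big(\frac{v\alpha\beta_i'}{\beta_i}\Big)'+r_i .
\end{array}
\]
Fix $0<\delta\leq 1/(2k+1)$ if $k\geq1$, and $\delta=0$ if $k=0$. Put $e_0=1$, $e_1=-\delta^2$ and
\[
\beta_i=1+e_is^2,\qquad q_0=2,\qquad q_1=2\delta,\qquad p_1=1+\delta^2 .
\]
Then $\sigma_i=-4e_i$ and $p_i=1-e_i$ for both values of $i$. In terms of $\Phi=v\alpha$, the eigenvalues become
\begin{equation}\label{eig}
R_s=R_\xi=-\frac{(v\alpha')'}{2v}-2\alpha\sum_i\frac{n_ie_i}{\beta_i^2},\qquad
R_i=\frac1{\beta_i}\Big(e_i\,\frac{\Phi-s\Phi'}{v}+1-e_i\Big).
\end{equation}
We define $\alpha=\Phi/v$ by means of the even polynomial
\begin{equation}\label{Phi}
\Phi(s)=1-s\int_0^s\frac{(1+\zeta^2)v(\zeta)-1}{\zeta^2}\,d\zeta,
\qquad\text{so that}\qquad
\Phi-s\Phi'=(1+s^2)v .
\end{equation}
This gives $R_i=1$ at once. Next let $w=v'/v=\sum_i2n_ie_is/\beta_i$. Differentiation of the second identity in \eqref{Phi} yields $\Phi''=-2v-(\Phi-s\Phi')w/s$. Since $v\alpha'=\Phi'-\Phi w$, we obtain
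\[
(v\alpha')'=-2v-\Phi\Big(\frac ws+w'\Big)=-2v-4\Phi\sum_i\frac{n_ie_i}{\beta_i^2},
\]
and \eqref{eig} gives $R_s=R_\xi=1$. Hence \eqref{GN} is Einstein with constant $1$.

We now close up the ends. On $[0,1]$ the functions $\beta_i$ are positive and, because $k\delta^2\leq\frac19$,
\[
(1+\zeta^2)v(\zeta)\geq(1+2\zeta^2)\big(1-\tfrac19\zeta^2\big)\geq1+\tfrac53\zeta^2 .
\]
Therefore $\Phi(1)<0<\Phi(0)$. Moreover $(\Phi/s)'=-(1+s^2)v/s^2<0$ on $(0,1]$. So $\Phi$ has a unique zero $s_0$ in $(0,1)$. This zero is simple and depends continuously on $\delta\in[0,1/(2k+1)]$, and
\[
\alpha'(\pm s_0)=\mp\frac{1+s_0^2}{s_0}.
\]
Near either end, $s$ is a smooth even function of the distance $\varrho$ to that end, and $\sqrt\alpha=|ds/d\varrho|$ extends to a smooth odd function of $\varrho$ with derivative $\frac12|\alpha'(s_0)|$ at $\varrho=0$. Consequently \eqref{GN} extends smoothly to the $S^2$-bundle $N=P\times_{S^1}S^2$, obtained by collapsing the circles at $s=\pm s_0$, provided that
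\[
\ell=\frac{4\pi}{|\alpha'(s_0)|}=\frac{4\pi s_0}{1+s_0^2}.
\]
We take this as the definition of $\ell$; note that $0<\ell<2\pi$. For $k=0$ nothing else is needed. For $k\geq1$, the second condition in \eqref{flux} reads
\[
\frac{4\pi(k+1)\delta}{1+\delta^2}=\ell .
\]
The left-hand side vanishes at $\delta=0$. At $\delta=1/(2k+1)$ it equals $2\pi\frac{4k^2+6k+2}{4k^2+4k+2}$, which exceeds $2\pi$. By continuity the condition holds for some $\delta$ in between. So \emph{the closed manifold $N$, of dimension $2k+4$, carries Lorentzian metrics $G_\varphi$ with $Ric=G_\varphi$}.

\subsection{Rotating the light cones}

Let $n\geq5$, and let $(N,G_\varphi)$ be the family of dimension $n-1$ just constructed. In both cases $G_\varphi=G_0+\beta_0(\gamma_\varphi-\gamma_0)$ is smooth and $2\pi$-periodic in $\varphi$. The fields $\xi,X_1,X_2$ are smooth on $N$, and $G_\varphi$ is Lorentzian on $H$ and positive definite on $H^\perp$.

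By \eqref{gamma}, the operator $J=G_\varphi^{-1}\partial_\varphi G_\varphi$ does not depend on $\varphi$. It vanishes on $H^\perp$ and satisfies $JX_1=-X_2$, $JX_2=X_1$. Although it is self-adjoint, one has
\[
\tr J=0,\qquad \tr J^2=-2 .
\]
We claim that $\dv J=0$. Formula \eqref{lie} remains valid for \eqref{GN}. If $Z$ is $\xi$ or one of the fields in \eqref{lie}, then $JZ$ is a constant combination of $X_1$ and $X_2$, so both terms in \eqref{div} vanish. In even dimensions we must also consider $Z=\partial_s$. Then $JZ=0$, and $\mathcal L_ZG_\varphi$ is a multiple of $G_\varphi$ on $H$, so the trace in \eqref{div} is a multiple of $\tr J=0$. These fields span $TN$ on a dense open set, and the claim follows.

On $\mathbb R\times N$ consider
\begin{equation}\label{shrinker}
g=dt^2+G_{\varphi(t)},\qquad f=f(t).
\end{equation}
Here $L=\frac12\varphi'J$, and \eqref{GC} gives
\[
\begin{array}{l}
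Ric=\frac12(\varphi')^2dt^2+G_\varphi-\frac12\varphi''\,G_\varphi(J\cdot,\cdot),\\
\noalign{\smallskip}
\Hess f=f''dt^2+\frac12f'\varphi'\,G_\varphi(J\cdot,\cdot).
\end{array}
\]
Thus \eqref{soliton} holds with $\lambda=1$ if and only if $f''+\frac12(\varphi')^2=1$ and $\varphi''=f'\varphi'$. Both equations are satisfied when
\begin{equation}\label{toda}
f''=1-e^{2f},\qquad \varphi'=\sqrt2\,e^f .
\end{equation}

The first equation in \eqref{toda} has the first integral
\[
E=(f')^2+e^{2f}-2f-1 .
\]
The function $e^{2f}-2f-1$ is strictly convex and proper, with minimum $0$ at $f=0$. So each $E>0$ determines a non-constant periodic solution, whose minimal period $T(E)$ depends continuously on $E$. Over one period $\varphi$ increases by
\[
\Theta(E)=\sqrt2\int_0^{T(E)}e^f\,dt .
\]
As $E\to0$, the solution tends uniformly to $0$ and $T(E)$ tends to the period $2\pi/\sqrt2$ of the linearized equation $f''=-2f$. Hence $\Theta(E)\to2\pi$. It follows that the continuous function $\Theta$ either is identically $2\pi$ or takes all values in some interval. In both cases $\Theta(E)\in2\pi\mathbb Q$ for infinitely many $E>0$. For such an $E$, choose a positive integer $j$ with $j\Theta(E)\in2\pi\mathbb Z$. Then $g$ and $f$ are periodic in $t$ with period $jT(E)$, and they descend to $S^1\times N$.

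The scalar curvature is
\[
\tau=n-f''=n-1+e^{2f}.
\]
It is not constant, and its maximum increases strictly with $E$. Since all these metrics have mean scalar curvature $n$, different values of $E$ give non-homothetic metrics.

\subsection{Completeness and holonomy}

Let $c$ be a geodesic of \eqref{shrinker}. As $\xi$ is a Killing field, $\kappa=g(\dot c,\xi)$ is constant. Put $\mu_i=g(\dot c,X_i)$, so that $\mu=\beta_0\gamma_\varphi(\dot x,\dot y)$. Formula \eqref{lie} also holds for $g$, and it gives
\[
\dot\mu_i=\tfrac12(\mathcal L_{X_i}g)(\dot c,\dot c)=\kappa\,d\theta(X_i,\dot c),
\qquad\text{that is,}\qquad
\dot\mu=\kappa q_0\,(\dot y,-\dot x).
\]
The matrix $\gamma_\varphi$ is orthogonal and $\beta_0\geq1$, so $|\dot\mu|\leq|\kappa|q_0|\mu|$ in the Euclidean norm. Hence the $H$-component of $\dot c$ is bounded on bounded intervals. The same is then true of the $H^\perp$-component, because $g(\dot c,\dot c)$ is constant and $g$ is positive definite on $H^\perp$. Since $S^1\times N$ is compact, $c$ is defined on $\mathbb R$.

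To find the holonomy we work on a small ball on which $f'f''\neq0$ and, if $\dim N$ is even, also $\alpha\alpha'\neq0$. There the operator $\mathrm{Id}-\hat{Ric}$ has the simple eigenvalue $f''$ on $\partial_t$, the eigenvalues $\pm\frac i2f'\varphi'$ on $H$, and the eigenvalue $0$ on the remaining directions. In particular all real eigenvectors of $\hat{Ric}$ are spacelike.

Let $D$ be a parallel distribution on the ball. If $D$ were degenerate, $D\cap D^\perp$ would be a parallel null line field. This is impossible, since such a line field consists of eigenvectors of $\hat{Ric}$. So $g$ is locally a product along $D$ and $D^\perp$, and $\hat{Ric}$ preserves both distributions. Therefore $\partial_t$ is a section of one of them, say $D$. We now differentiate repeatedly:
\begin{itemize}
\item $\nabla_{X_i}\partial_t=\frac12\varphi'JX_i$ shows that $H\subset D$;
\item $[X_1,X_2]=-q_0\xi$ shows that $\xi\in D$;
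\item for $Y$ in the horizontal lift of $T\mathbb{CP}^k$, one has $g(\nabla_Y\xi,\cdot)=\frac12\alpha q_1\,\omega(Y,\cdot)$, so this lift is contained in $D$;
\item if $\dim N$ is even, $\nabla_\xi\xi=-\frac12\alpha\alpha'\partial_s$ shows that $\partial_s\in D$.
\end{itemize}
Thus $D$ is the whole tangent bundle, and the restricted holonomy group acts irreducibly. The only connected Lie subgroup of $O(n-1,1)$ acting irreducibly on Minkowski space is $SO_0(n-1,1)$ \cite{DO}. Collecting the conclusions of this section, we arrive at the following precise form of Theorem~\ref{th:1}--ii).

\begin{theorem}\label{th:shrinking}
Let $n\geq5$ and let $N$ be the $(n-1)$-dimensional manifold of Section~\ref{ss:einstein}. For infinitely many $E>0$, the solution of \eqref{toda} with first integral $E$ defines, through \eqref{shrinker}, a shrinking Lorentzian gradient Ricci soliton on $S^1\times N$. These solitons are pairwise non-homothetic and geodesically complete. Their scalar curvature is not constant, and their restricted holonomy group is $SO_0(n-1,1)$.
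\end{theorem}

\begin{remark}\rm
The term $\frac12(\varphi')^2=-\tr L^2$ in $Ric(\partial_t,\partial_t)$ is positive because $L$ has imaginary eigenvalues. For a curve of Riemannian metrics $\tr L^2\geq0$, and $f''=1+\tr L^2$ has no periodic solution. For $n=5$, the manifold $N$ is an $S^2$-bundle over $T^2$ and $\Phi=1-2s^2-\frac13s^4$.
\end{remark}

\section{Rectifiable solitons}\label{s:rect}

Let $(M,g,f)$ be a closed Lorentzian gradient Ricci soliton. Put $A=g(\nabla f,\nabla f)$ and $\Delta_f=\Delta-g(\nabla f,\nabla\,\cdot\,)$. Hamilton's identity, which states that $\tau+A-2\lambda f$ is constant, holds in any signature (see \cite[Section~2]{BGG}). Together with the trace of \eqref{soliton}, it shows that $\Delta_ff+2\lambda f$ is constant. If $\lambda=0$, integration against the measure $m=e^{-f}\,d\mathrm{vol}$ shows that the constant is zero. If $\lambda\neq0$, we make it zero by adding a constant to $f$. Thus
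\begin{equation}\label{drift}
\Delta_ff=-2\lambda f .
\end{equation}
We assume from now on that the soliton is rectifiable, $dA\wedge df=0$.

\subsection{The causal character of the gradient}\label{ss:causal}

Suppose that $\varepsilon A>0$ somewhere, where $\varepsilon=\pm1$. The image of $\{\varepsilon A>0\}$ under $f$ is open, so by Sard's theorem this set meets a connected component $\Sigma$ of a regular level set of $f$. The function $A$ is constant on $\Sigma$, and hence $\nabla f$ is transverse to $\Sigma$.

Let $\psi_s$ be the flow of $\nabla f$. On the invariant open set $\{df\neq0\}$, the form $\mathcal L_{\nabla f}df=dA$ is a multiple of $df$. So $\psi_s^*df$ is a positive multiple of $df$ there. It follows that $f\circ\psi_s$ is equal to a constant $F(s)$ on $\Sigma$, and that $F'(s)=(\psi_s^*df)(\nabla f)$ has sign $\varepsilon$ for all $s\in\mathbb R$. Therefore $(s,x)\mapsto\psi_s(x)$ is an injective local diffeomorphism of $\mathbb R\times\Sigma$ into $M$.

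By \eqref{drift}, $\mathcal L_{\nabla f}m=-2\lambda f\,m$. So the pull-back of $m$ is the product of a fixed positive measure on $\Sigma$ and $I(s)\,ds$, where
\[
I(s)=\exp\Big(-2\lambda\int_0^sF\Big).
\]
If $\lambda\varepsilon\leq0$, then $\log I$ is convex and $\int_{\mathbb R}I=\infty$, which contradicts $m(M)<\infty$. We conclude that
\begin{equation}\label{sign}
\lambda A>0\quad\text{wherever}\quad A\neq0 .
\end{equation}
In particular, in the steady case $A=0$, and then $\tau=-\Delta f=0$ by \eqref{drift}.

\subsection{The expanding case}

Let $\lambda<0$ and rescale $g$ so that $\lambda=-1$. Then $A\leq0$ by \eqref{sign}, and $\Delta_ff=2f$. We shall prove that the open set
\[
\mathcal O=\{Q>0\}=\{A<0\}\cup\{f\neq0\},\qquad Q=2f^2-A,
\]
is empty. Write $S=\nabla\nabla f$ for the Hessian operator. The Bochner formula, \eqref{soliton} and \eqref{drift} give
\begin{equation}\label{bochner}
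\tfrac12\Delta_fA=\tr S^2+g(\nabla f,\nabla\Delta_ff)+\lambda A=\tr S^2+A .
\end{equation}

\subsubsection{\underline{\emph{A timelike line field on $\mathcal O$}}}

Let $p\in\mathcal O$ be a point with $A(p)=0$. Then $A$ has a maximum at $p$, and $\tr S=\Delta f=2f\neq0$ at $p$.

Assume first that $df\neq0$ at $p$. Near $p$ we can write $A=a(f)$, where $a$ and $a'$ vanish at $f(p)$. So $\Delta_fA=a''A+a'\Delta_ff$ vanishes at $p$, and \eqref{bochner} gives $\tr S^2=0$ there. Also $S\nabla f=\frac12\nabla A=0$ at $p$, and $\nabla f$ is null. Thus $S$ takes values in $(\nabla f)^\perp$ and induces a self-adjoint operator $\bar S$ on the Euclidean space $(\nabla f)^\perp/\mathbb R\nabla f$, with $\tr\bar S=\tr S$ and $\tr\bar S^2=\tr S^2=0$. This forces $\bar S=0$, which contradicts $\tr S\neq0$.

Hence $p$ is a critical point of $f$. Then $\Hess A=2g(S\cdot,S\cdot)$ at $p$, and this form is negative semidefinite. So the image of $S$ contains no spacelike vector and has dimension at most one. Since $\tr S\neq0$, we get $S=\pm g(W,\cdot)W$ for a timelike vector $W$. Extend $W$ to a timelike vector field near $p$. As $W(Wf)\neq0$ at $p$, the equation $Wf=0$ defines a hypersurface through $p$. On this hypersurface $\nabla f$ is orthogonal to $W$ and $A\leq0$, so $\nabla f=0$. By Taylor's formula,
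\[
f=f(p)\pm y^2
\]
near $p$, where $y$ is a smooth defining function of the hypersurface and $\nabla y$ is proportional to $W$ at $p$. In particular $\nabla y$ is timelike near $p$, and $\nabla f=\pm2y\nabla y$.

It follows that $\{A<0\}$ is dense in $\mathcal O$, and that \emph{the line field spanned by $\nabla f$ on $\{A<0\}$ extends to a smooth timelike line field on $\mathcal O$}. Let $\nu$ be a local unit section of it. On $\{A<0\}$ the form $g(\nu,\cdot)=\pm df/\sqrt{-A}$ is closed, by rectifiability, and so it is closed everywhere. Therefore $\nabla_\nu\nu=0$ and $\nabla\nu$ is self-adjoint.

\subsubsection{\underline{\emph{Focusing}}}

The last step is a weighted form of Hawking's focusing argument (compare \cite{Case}); the function $Q$ takes the place of a completeness hypothesis. Suppose that $\mathcal O$ is not empty. Let $c\colon[0,T)\to\mathcal O$ be a maximal unit speed integral curve of the line field, and choose $\nu$ along it so that $\dot c=\nu$. A dot will denote the derivative along $\nu$. We have $\nabla f=-\dot f\nu$ and $Q=2f^2+\dot f^2$. With $\eta=\dv\nu-\dot f$, equation \eqref{drift} becomes $\ddot f+\eta\dot f+2f=0$, and hence
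\begin{equation}\label{Q}
\dot Q=-2\eta\dot f^2 .
\end{equation}
On the other hand $Ric(\nu,\nu)+\ddot f=\lambda g(\nu,\nu)=1$, so the Raychaudhuri equation gives
\begin{equation}\label{ray}
\dot\eta=-1-\tr\big((\nabla\nu)^2\big)\leq-1-\frac{(\eta+\dot f)^2}{n-1}.
\end{equation}

By \eqref{ray}, $\eta\leq\eta(0)$, and then \eqref{Q} yields $\dot Q\geq-2|\eta(0)|Q$. If $T$ were finite, $c$ would stay in a compact set $\{Q\geq\epsilon\}\subset\mathcal O$ and could be extended. So $T=\infty$. Now $|\dot f|=\sqrt{-A}$ is bounded, while $\eta\to-\infty$ by \eqref{ray}. Eventually, therefore, $\eta<0$ and $\dot\eta\leq-\eta^2/(4(n-1))$, which makes $\eta$ blow up in finite time. This contradiction shows that $\mathcal O$ is empty, that is, $f=0$. Together with \eqref{sign}, this proves the following.

\begin{theorem}\label{th:rect}
Let $(M,g,f)$ be a closed rectifiable Lorentzian gradient Ricci soliton.
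\begin{itemize}
\item[a)] If it is shrinking, then $g(\nabla f,\nabla f)\geq0$.
\item[b)] If it is steady, then $g(\nabla f,\nabla f)=0$ and $\tau=0$.
\item[c)] If it is expanding, then $f$ is constant and $g$ is Einstein.
\end{itemize}
\end{theorem}

The solitons of Theorem~\ref{th:steady} have $A=0$, and those of Theorem~\ref{th:shrinking} have $A=f'(t)^2$, so both families are rectifiable. Rescaling the second one produces every $\lambda>0$. Hence Theorem~\ref{th:2} is a consequence of Theorems~\ref{th:steady}, \ref{th:shrinking} and~\ref{th:rect}.

\begin{remark}\rm
Theorem~\ref{th:rect} applies when $\tau$ is constant, since Hamilton's identity then gives $dA=2\lambda\,df$. It also applies in cohomogeneity one. Indeed, if $K$ is a Killing field of a closed gradient soliton, then $\Hess(Kf)=0$. So $Kf$ is constant, and it vanishes at a maximum of $f$. Thus $f$ and $A$ are constant on the orbits of any connected group of isometries.
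\end{remark}

\begin{thebibliography}{99}

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BM} I. S. Booth and R. B. Mann, Cosmological pair production of charged and rotating black holes, \emph{Nuclear Phys. B} \textbf{539} (1999), 267--306.

\bibitem{BCGG} M. Brozos-V\'azquez, G. Calvaruso, E. Garc\'{\i}a-R\'{\i}o and S. Gavino-Fern\'andez, Three-dimensional Lorentzian homogeneous Ricci solitons, \emph{Israel J. Math.} \textbf{188} (2012), 385--403.

\bibitem{BGG} M. Brozos-V\'azquez, E. Garc\'{\i}a-R\'{\i}o and S. Gavino-Fern\'andez, Locally conformally flat Lorentzian gradient Ricci solitons, \emph{J. Geom. Anal.} \textbf{23} (2013), 1196--1212.

\bibitem{Cao} H.-D. Cao, Recent progress on Ricci solitons, arXiv:0908.2006.

\bibitem{Case} J. S. Case, Singularity theorems and the Lorentzian splitting theorem for the Bakry--Emery--Ricci tensor, \emph{J. Geom. Phys.} \textbf{60} (2010), 477--490.

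\bibitem{Coq} R. Coquereaux, About left-invariant geometry and homogeneous pseudo-Riemannian Einstein structures on the Lie group $SU(3)$, arXiv preprint, 2021.

\bibitem{DO} A. J. Di Scala and C. Olmos, The geometry of homogeneous submanifolds of hyperbolic space, \emph{Math. Z.} \textbf{237} (2001), 199--209.

\bibitem{FG} M. Fern\'andez-L\'opez and E. Garc\'{\i}a-R\'{\i}o, A remark on compact Ricci solitons, \emph{Math. Ann.} \textbf{340} (2008), 893--896.

\bibitem{GRV} E. Garc\'{\i}a-R\'{\i}o, R. Rodr\'{\i}guez-Gigirey and R. V\'azquez-Lorenzo, Four-dimensional Lorentzian algebraic Ricci solitons, arXiv:2601.15730.

\bibitem{Ham} R. S. Hamilton, The formation of singularities in the Ricci flow, \emph{Surveys in differential geometry, Vol. II}, International Press, 1995, 7--136.

\bibitem{Ivey} T. Ivey, Ricci solitons on compact three-manifolds, \emph{Differential Geom. Appl.} \textbf{3} (1993), 301--307.

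\bibitem{JN} M. Jamreh and M. Nadjafikhah, Some non-trivial and non-gradient closed pseudo-Riemannian steady Ricci solitons, \emph{J. Math. Phys. Anal. Geom.} \textbf{15} (2019).

\bibitem{Laerz} K. L\"arz, A class of Lorentzian manifolds with indecomposable holonomy groups, arXiv:0803.4494.

\bibitem{Page} D. N. Page, A compact rotating gravitational instanton, \emph{Phys. Lett. B} \textbf{79} (1978), 235--238.

\bibitem{PW} P. Petersen and W. Wylie, On gradient Ricci solitons with symmetry, \emph{Proc. Amer. Math. Soc.} \textbf{137} (2009), 2085--2092.

\bibitem{Sch} D. Schliebner, On the geometry of circle bundles with special holonomy, arXiv:1409.2741.

\bibitem{WW} J. Wang and M. Y. Wang, Einstein metrics on $S^2$-bundles, \emph{Math. Ann.} \textbf{310} (1998), 497--526.

\bibitem{WZ} M. Y. Wang and W. Ziller, Einstein metrics on principal torus bundles, \emph{J. Differential Geom.} \textbf{31} (1990), 215--248.

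\end{thebibliography}

\end{document}
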